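# Evaporating black strings without excision

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the evaporation of uniform Kaluza-Klein black strings, treating the back reaction of the Hawking radiation non-linearly. Murata, Soda and Kanno found that the trace anomaly squeezes the compact circle. They suggested that the circle pinches off and excises the string before the Gregory-Laflamme instability sets in. We decide this question in the Polyakov model of their anomaly, for the (2+1)-dimensional dilaton string and for the Schwarzschild strings in five or more dimensions. For arbitrarily large initial mass, we prove that the solution stays regular until the entropy $S$ has fallen to a fixed multiple of the number $N$ of radiated fields, and we determine the radion profile. At the horizon, the radion is asymptotically $(N/24S)\ln\ln(S/N)$ in 2+1 dimensions and $N/24S$ in five dimensions. Hence, whenever the Gregory-Laflamme threshold lies in the semiclassical regime, the string reaches it with the circle almost unchanged.

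## 1 Introduction

A black hole loses mass through Hawking radiation, and the process speeds up as the hole becomes smaller. If spacetime has a compact circle, a large black hole wraps the circle and forms a black string. Once the horizon has shrunk to the size of the circle, the string meets the Gregory-Laflamme instability [1]. This account treats the size of the circle as a constant. That size is, however, a dynamical field, the radion, and it has the whole evaporation time to respond to the radiation.

Murata, Soda and Kanno [2] computed this response for a (2+1)-dimensional black string, to first order and at early times. They found $\delta\chi\propto t^2r^{-3}\ln(r/r_H)$, so that a neck starts to form outside the horizon. They speculated that the neck closes and excises the string before the instability begins. In [3] they treated five and more dimensions at the linear level. There they estimated a quasi-static deformation inversely proportional to the horizon area, and noted that the instability may come first for some circle lengths. Both papers left the non-linear problem open. Radion clouds have also been considered in another compactification [4]. Non-linear evaporation without a radion has been studied in solvable models [5] and numerically [6,7].

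Here we control the coupled non-linear equations for the metric, the dilaton, the radion and the quantum stress tensor. We do not assume that the evolution is adiabatic, and all constants are independent of the initial mass. We find that the deformation is set by the instantaneous entropy and remains small as long as $S\gg N$. In five and more dimensions this proves the scaling estimated in [3], and fixes the coefficient and the profile. In 2+1 dimensions the scaling is enhanced by a double logarithm, which is much too weak to close the neck.

The proof borrows three ideas. The first is to add the entropy of the radiation to the dilaton [8,9]. The second is the energy associated with the Kodama vector [10]. The third is the use of red-shift and Morawetz multipliers [11]. To make these work over the whole evaporation, we weight the energy by the local mass radius. The Hawking flux then supplies a damping term.

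## 2 Black Strings

We treat all dimensions together. For an integer $n\ge1$, consider

$$
I_0=M_3\int d^3x\sqrt{-G}\left[AR^{(3)}+\frac{n-1}{n}\frac{(\nabla A)^2}{A}+n\lambda^{2/n}A^{1-2/n}\right]. \tag{1}
$$

For $n=1$ this is the model of [2]. For $n\ge2$ it is Einstein gravity in $n+3$ dimensions, reduced on an $n$-sphere of radius $\sqrt{n-1}\,(A/\lambda)^{1/n}$, as in [3]. The black string is

$$
A=\lambda r^n,\qquad ds^2=-\alpha\,dt^2+\frac{dr^2}{\alpha}+dy^2,\qquad \alpha=\alpha(r/r_H),\qquad \alpha(x)=\int_1^x\frac{ds}{s^n}, \tag{2}
$$

where $y$ has period $L$. Its temperature with respect to $t$ is $1/4\pi r_H$, and its entropy is $S=4\pi M_3L\lambda r_H^n$. We shall often use $1-(n-1)\alpha(x)=x^{1-n}$.

## 3 Non-linear Back Reaction

Take $ds^2=\hat g_{ab}dx^adx^b+e^{-2\chi}dy^2$, with all fields independent of $y$. We describe $N$ quantum scalars by the Polyakov action [12] in its local form,

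$$
W=\frac{N}{24\pi}\int d^2x\sqrt{-\hat g}\,\big[Z\hat R-(\hat\nabla Z)^2\big]. \tag{3}
$$

It gives $\langle T^a_a\rangle=N\hat R/24\pi$, which for $N=1$ is the anomaly used in [2,3]. The initial data for $Z$ specify the quantum state. Define

$$
g=e^{-2\chi/n}\hat g,\qquad r^n=\frac{Ae^{-\chi}}{\lambda},\qquad z=Z-\frac{\chi}{n},\qquad \ell=\frac{N}{96\pi M_3L\lambda}. \tag{4}
$$

Integrating over $y$ and dropping total derivatives, we obtain

$$
\frac{I_0+W}{M_3L\lambda}=\int d^2x\sqrt{-g}\,\Big[\Sigma R+n(n-1)r^{n-2}(\nabla r)^2+nr^{n-2}-kB(\nabla\chi)^2-4\ell(\nabla z)^2\Big], \tag{5}
$$

where

$$
\Sigma=r^n+4\ell Z,\qquad B=r^n-\frac{\beta}{n},\qquad \beta=\frac{4\ell}{n+1},\qquad k=\frac{n+1}{n}.
$$

Varying $z$, $\chi$ and $g$ gives

$$
\Box z=-\frac R2,\qquad \nabla\cdot(B\nabla\chi)=-\frac{\beta R}{2},\qquad \Box\Sigma=nr^{n-2}, \tag{6}
$$

and, for each null vector $e$, the constraint

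$$
e^ae^b\nabla_a\nabla_b\Sigma=n(n-1)r^{n-2}(er)^2-kB(e\chi)^2-4\ell(ez)^2. \tag{7}
$$

Varying $r$ and eliminating second derivatives by (6) gives

$$
\Big(1-\frac{4(n-1)\ell}{nB}\Big)R=k(\nabla\chi)^2+\frac{n}{r^2}\big[1-(n-1)(\nabla r)^2\big]+\frac{8(n-1)\ell}{nrB}\nabla r\cdot\nabla\chi. \tag{8}
$$

Written in terms of $\hat g$, the second equation of (6) is the non-linear radion equation (27) of [3]. Its linearization for $n=1$ is the master equation of [2].

We now pass to a first order form. Write $g=-e^{2\sigma}du\,dv$ and set

$$
\theta=\frac{d\Sigma}{nr^{n-1}}=dr+\tau\,dZ,\qquad \tau=\frac{4\ell}{nr^{n-1}},\qquad F=g^{ab}\theta_a\theta_b.
$$

Where $\theta_u<0$, define

$$
Y=\frac{\partial_u}{\theta_u},\qquad D=\frac{\partial_v}{h},\qquad h=-\frac{e^{2\sigma}}{2\theta_u},\qquad a=Y\ln h,\qquad \kappa=D\ln|\theta_u|. \tag{9}
$$

The vector $Y$ points outward and to the past along ingoing rays, and $D$ points to the future along outgoing rays. We have $g(Y,D)=1$ and $\Box=2(D+\kappa)Y=2(Y+a)D$. Put

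$$
p=Yz,\qquad q=Dz,\qquad P=Y\chi,\qquad Q=D\chi,
$$

so that $YZ=p+P/n$ and $DZ=q+Q/n$. The definition of $\theta$, the last equation of (6) and the constraints (7) give

$$
Yr=1-\tau YZ,\qquad Dr=\frac F2-\tau DZ,\qquad 2r\kappa=1-2(n-1)Dr, \tag{10}
$$

$$
(Y+a)F=\frac{1-(n-1)F\,Yr}{r},\qquad DF=\kappa F-2c, \tag{11}
$$

$$
a=\frac{kBP^2}{nr^{n-1}}+\tau p^2+\frac{(n-1)\tau}{r}YZ\,Yr,\qquad
c=\frac{kBQ^2}{nr^{n-1}}+\tau q^2+\frac{(n-1)\tau}{r}DZ\,Dr. \tag{12}
$$

We define the local mass radius $\mu$ and the local strength $\epsilon$ of the back reaction by

$$
F=\alpha(x),\qquad x=\frac r\mu,\qquad \epsilon=\frac{\ell}{\mu^n},\qquad \Lambda=\ln\frac1\epsilon. \tag{13}
$$

By the horizon we mean the curve $F=0$, on which $D\Sigma=0$. There $r=\mu$ and $\epsilon=N/24S$, where $S=4\pi M_3LAe^{-\chi}$ is the Bekenstein-Hawking entropy.

Since $dF=x^{1-n}d\ln x$, Eq. (11) is equivalent to

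$$
x^{1-n}\,Y\ln\mu=aF-\frac{\tau}{r}YZ,\qquad x^{1-n}\,D\ln\mu=2c-\frac{\tau}{r}DZ. \tag{14}
$$

Inserting (12), we find

$$
\begin{aligned}
Y\mu&=\frac{4\epsilon\mu^2}{n}\Big[Fp^2-\frac{1-(n-1)F\,Yr}{r}\,YZ\Big]+\frac kn\mu^{2-n}BFP^2,\\
D\mu&=\frac{8\epsilon\mu^2}{n}\big[q^2-\kappa\,DZ\big]+\frac{2k}{n}\mu^{2-n}BQ^2.
\end{aligned} \tag{15}
$$

The first two equations of (6) become

$$
(D+\kappa)p=(Y+a)q=-\frac R4, \tag{16}
$$

$$
2(D+\kappa)(BP)+(Q\,YB-P\,DB)=2(Y+a)(BQ)-(Q\,YB-P\,DB)=-\frac{\beta R}{2}. \tag{17}
$$

All these equations are exact. We shall compare their solution with

$$
\bar p=-\frac{\Pi(x)}{\mu},\quad \bar q=\frac{x^{-n}}{4\mu},\quad \bar P=\frac{\beta\bar p}{B},\quad \bar Q=\frac F2\bar P,\qquad \Pi(x)=\frac{1-x^{-n}}{2\alpha(x)}. \tag{18}
$$

On the fixed background (2), the pair $(\bar p,\bar q)$ is the Unruh state [13]. The pair $(\bar P,\bar Q)$ is the gradient of the regular static radion to first order in $\ell$.

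## 4 Non-linear Radion Dynamics

We give initial data on two null rays. They meet at $u=v=0$, where $r=2r_0$, $\mu=r_0$ and $\chi=z=0$. Let $\epsilon_0=\ell/r_0^n$ and $\Lambda_0=\ln(1/\epsilon_0)$.

On the outgoing ray $u=0$ we set $r=2r_0+v$, $\chi=0$ and $q=\bar q$, so that no radiation is sent in. On the ingoing ray $v=0$, which we follow down to the horizon, we set $r=2r_0-u$. There $P$ and $p-\bar p$ may be any smooth functions of $r$ bounded in modulus by $\epsilon_0/r_0$. If both vanish, the string starts in the Unruh state with an undeformed circle, which is the null counterpart of the initial condition of [2]. Equations (9)–(15) determine the remaining data.

**Theorem.** *For each $n\ge1$ there is $\epsilon_*>0$ with the following property. If $\epsilon_0\le\epsilon_*/2$, these data have a smooth solution of (6)–(8) on a region*

$$
\mathcal D=\{0\le v\le v_*,\ 0\le u\le u_H(v)\},
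$$

*where $u=u_H(v)$ is the horizon. The horizon radius decreases monotonically, and $\epsilon=\epsilon_*$ at its end point. Throughout $\mathcal D$, the Kodama vector $K=(Yr)D-(Dr)Y$ satisfies*

$$
K\mu=-\frac{\epsilon}{2n}\big[1+O(\epsilon^{1/3})\big], \tag{19}
$$

*and the radion is*

$$
\chi=\epsilon\left[\ln\frac{\Lambda}{1+\ln x}+O\Big(\sqrt{\ln\Lambda}+(\epsilon_0/\epsilon)^{1/4}\ln\Lambda\Big)\right]\qquad(n=1), \tag{20}
$$

$$
\chi=\epsilon\left[\frac{2}{n+1}\int_x^\infty\frac{1-s^{-n}}{s^n\alpha(s)}\,ds+O\Big(\epsilon^{1/8}+(\epsilon_0/\epsilon)^{1/2}\Big)\right]\qquad(n\ge2). \tag{21}
$$

*Moreover, $\epsilon\ge\epsilon_0$, and on each ingoing ray $\epsilon$ is largest at the horizon. The implied constants depend only on $n$.*

The rest of this section is the proof. The symbols $O$, $\lesssim$ and $\asymp$ involve constants depending only on $n$. We write $U\preceq V$ for $|U|\le C\Lambda^CV$ with such a constant $C$. We decrease $\epsilon_*$ whenever necessary, and put

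$$
w=F+n^{-2},\qquad \eta=\epsilon^{9/10}.
$$

We use a continuity argument. Suppose that a smooth solution exists between $u=0$ and the horizon up to some advanced time, with $\theta_u<0$, $\epsilon\le\epsilon_*$ and

$$
\begin{gathered}
1\le x\le\Lambda^2/\epsilon,\qquad \mu|p-\bar p|\le\eta,\qquad \mu|q-\bar q|\le\eta x^{1-n},\\
\mu|P|\le\eta x^{-n/2},\qquad \mu|Q|\le\eta x^{-(n+1)/2}.
\end{gathered} \tag{22}
$$

We shall improve each upper bound in (22) and then continue the solution.

**Step 1: the geometry.** We have $w\lesssim\Lambda$, $\Pi\asymp1/w$, $|\Pi'|\lesssim\Pi/x$ and $\tau=\frac4n\epsilon\mu x^{1-n}$. Therefore (22) implies

$$
\mu|YZ|\lesssim\frac1w,\qquad \mu|DZ|\lesssim1,\qquad \mu(|q|+|DZ|)\preceq\epsilon^{-1/10}x^{-(n+1)/2}. \tag{23}
$$

By (10), each of $1-2(n-1)Dr$, $1-(n-1)F\,Yr$ and $1-(n-1)(\nabla r)^2$ equals $x^{1-n}(1+O(\epsilon))$. Also $\mu^2|PQ|\le\eta^2x^{-n-1/2}\lesssim\epsilon x^{-n-1}$. Equations (8), (10) and (12) then give

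$$
\begin{gathered}
Yr=1+O(\epsilon),\qquad Dr=\frac F2+O(\epsilon),\qquad \kappa=2\bar q\,(1+O(\epsilon)),\\
|a|\lesssim\frac{\epsilon x^{1-n}}{\mu w^2},\qquad R=\frac{n\,x^{-n-1}}{\mu^2}(1+O(\epsilon)).
\end{gathered} \tag{24}
$$

In (15) we use the identities $F\bar p^2-4\bar q\bar p=(1-x^{-2n})/4\mu^2F$ and $q^2-2\bar qq=(q-\bar q)^2-\bar q^2$. The errors are $\preceq\eta^2$ in $Y\mu$ and $\preceq\eta^2/x$ in $D\mu$. Thus

$$
\begin{gathered}
Y\mu=\frac{\epsilon(1-x^{-2n})}{nF}+O(\epsilon^{3/2})\asymp\frac\epsilon w,\qquad
D\mu=-\frac{\epsilon}{2n}x^{-2n}+O\Big(\frac{\epsilon^{3/2}}{x}\Big),\\
\mu\,Dx=Dr-x\,D\mu=\frac F2+O(\epsilon).
\end{gathered} \tag{25}
$$

These imply (19). Differentiating (18) and using $(\alpha\Pi)'=\frac n2x^{-n-1}$, we also get

$$
(D+\kappa)\bar p+\frac R4=O\Big(\frac{\epsilon}{\mu r}\Big),\qquad (Y+a)\bar q+\frac R4=O\Big(\frac{\ell}{\mu^2r^n}\Big). \tag{26}
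$$

On $u=0$, Eqs. (10) and (15) form a closed system with $Dr\asymp w$ and $-D\mu\asymp\epsilon x^{-2n}$. Hence these data exist for all $v\ge0$, with $r_0(1-C\epsilon_0)\le\mu\le r_0$. Since $Y\mu>0$, it follows that $\epsilon\ge\epsilon_0$ everywhere, and that $\epsilon$ is largest at the horizon end of each ingoing ray.

On the horizon, $YF=1/r$ and $c\ge\tau q^2-(n-1)\tau^2(DZ)^2/r>0$, so that $DF<0$. Therefore $u_H(v)$ strictly decreases, and the region contains the past rectangle of each of its points. The tangent to the horizon is $D+O(\epsilon)Y$, so by (25) the horizon radius $r_H(v)$ decreases.

In the coordinates $(v,r)$ the region is $r_H(v)\le r\le2r_0+v$. Each curve of constant $r$ is thus connected, and by (19) $\mu$ strictly decreases along it. So $(r,\mu)$ are global coordinates, with volume element

$$
d\mathrm{vol}=\frac{dr\,d\mu}{|K\mu|}\asymp\frac{\mu\,dx\,d\mu}{\epsilon}. \tag{27}
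$$

**Step 2: integration along null rays.** Fix a point and mark the values there by the subscript 1. Let $\mathcal I$ be the ingoing ray through it, followed outward to $u=0$. Along $\mathcal I$ both $r$ and $\mu$ increase, and $\mu\le\mu_1+C\epsilon_1r$. We call $r\le\mu_1\epsilon_1^{-1/2}$ the near part of $\mathcal I$ and the rest the far part. On the near part $\mu=\mu_1(1+O(\epsilon_1^{1/2}))$. On the far part $x\gtrsim\epsilon_1^{-1/2}$, and hence $x^{1-n}/w\lesssim1/\Lambda_1$.

By (24) and (25), $|a|\lesssim(x^{1-n}/w)\,Y\ln\mu$. The integrating factor of $Y+a$ is therefore $\lesssim(\mu/\mu_1)^{1/10}$. So any $U$ that vanishes on $u=0$ obeys

$$
|U_1|\lesssim\int_{\mathcal I}\Big(\frac{\mu}{\mu_1}\Big)^{1/10}|(Y+a)U|\,dr. \tag{28}
$$

On the portion $2^j\le\mu/\mu_1\le2^{j+1}$ of $\mathcal I$, the first bound in (22) shows that $\ln r$ varies by $O(\Lambda_1+j)$. Summing over $j$ gives

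$$
\int_{\mathcal I}\frac{\mu_1}{\mu}\frac{dr}{r}\lesssim\Lambda_1. \tag{29}
$$

For outgoing rays, let $\Gamma$ be a positive multiple of $\mu^i\Lambda^j$, with exponents depending only on $n$. By (24) and (25),

$$
(D+\kappa)\big[(1+\ln x)\Gamma\big]\ge\frac\Gamma r\Big[\frac F2+\frac{x^{1-n}}{3}-C\epsilon\Lambda\Big]\gtrsim\frac\Gamma r .
$$

Comparison with this function shows that

$$
|(D+\kappa)U|\lesssim\frac\Gamma r\ \text{ and }\ |U|\lesssim\Gamma\text{ on }v=0\quad\Longrightarrow\quad|U|\lesssim\Lambda\Gamma. \tag{30}
$$

Finally, (25) gives

$$
\mu D(\epsilon^{-1}-\ln x)=-\tfrac12(x^{-2n}+F/x)+O(\epsilon^{1/2}/x)<0.
$$

On the outgoing ray to the past of our point we thus have $\epsilon^{-1}\ge\epsilon_1^{-1}-\ln x_1\ge1/2\epsilon_1$. Since $Y\mu>0$, it follows that $\epsilon\le2\epsilon_1$ in the whole past rectangle.

**Step 3: the radion energy.** Let $\tilde P=P-\bar P$ and $\tilde Q=Q-\bar Q$. They satisfy the two equations (17) with the right-hand side replaced by $s_1$ and $s_2$, respectively. To bound these sources, note that

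$$
B\bar P=\beta\bar p,\qquad B\bar Q=\beta\Big(\bar q-\frac1{4\mu}\Big),\qquad DB-\frac F2YB=-4\ell\Big(DZ-\frac F2YZ\Big)=O\Big(\frac\ell\mu\Big). \tag{31}
$$

Together with (24)–(26), this gives

$$
|s_1|\lesssim\frac{\ell\epsilon}{\mu^2x},\qquad |s_2|\lesssim\frac{\ell\epsilon}{\mu^2w}. \tag{32}
$$

Set $m=n+\frac12$ and define the current

$$
J=\xi B\tilde P^2D-\zeta B\tilde Q^2Y,\qquad \xi=\mu\Big(\frac F2+\frac w4x^{-m}\Big),\qquad \zeta=\mu\Big(1-\frac12x^{-m}\Big).
$$

Here $\xi\asymp\mu w$ and $\zeta\asymp\mu$. Since $\nabla\cdot D=\kappa$ and $\nabla\cdot Y=a$,

$$
\nabla\cdot J=B\tilde P^2(D-\kappa)\xi-B\tilde Q^2(Y-a)\zeta+\tilde P\tilde Q(\zeta\,DB-\xi\,YB)+\xi\tilde Ps_1-\zeta\tilde Qs_2. \tag{33}
$$

We claim that the first three terms sum to at most $-c_0\mathcal M$, where $c_0>0$ depends only on $n$ and

$$
\mathcal M=\mu^n\Big[x^{-3/2}w^2\tilde P^2+\Big(x^{-3/2}+\frac{\epsilon x^n}{w}\Big)\tilde Q^2\Big].
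$$

With the background values $Yr=1$, $Dr=F/2$, $\kappa=2\bar q$, $B=r^n$ and $a=Y\mu=D\mu=0$, these three terms equal

$$
-\frac{\mu^nx^{-3/2}}{8}\Big[(mFw+n^{-2}x^{1-n})\tilde P^2+2n(F+w)\tilde P\tilde Q+4m\tilde Q^2\Big]. \tag{34}
$$

One quarter of the determinant of the bracket is

$$
\Big(n+\frac14\Big)(Fw+n^{-2})-\frac{m(n-1)}{n^2}F\ \ge\ n(F^2+n^{-2})-F\ \ge\ \frac n2(F^2+n^{-2}).
$$

Hence the bracket is $\gtrsim w^2\tilde P^2+\tilde Q^2$. By (24) and (25), the exact terms differ from (34) by $O(\epsilon)\mathcal M$ and by the following three expressions.

The first is

$$
-B\tilde Q^2\Big[\Big(1-\frac{m+1}{2}x^{-m}\Big)Y\mu-a\zeta\Big].
$$

Since $|a|\zeta\lesssim(x^{1-n}/w)Y\mu$, the square bracket is at least $\frac12Y\mu\asymp\epsilon/w$ once $x$ exceeds a constant depending on $n$. This is the damping by the Hawking flux, and it supplies the last term of $\mathcal M$. For smaller $x$, this expression and the last term of $\mathcal M$ are both $O(\epsilon)\mu^n\tilde Q^2$, which (34) absorbs.

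The second is $\mu(DB-\frac F2YB)\tilde P\tilde Q$. By (31) its modulus is

$$
\lesssim\epsilon\mu^n|\tilde P\tilde Q|\lesssim\epsilon^{1/2}x^{1/4}\mathcal M\preceq\epsilon^{1/4}\mathcal M.
$$

The third comes from the term $\mu F/2$ in $\xi$. By (11) it is $B\tilde P^2(\frac F2D\mu-\mu c)$. From (14), (15), (23) and $\mu|\bar Q|\lesssim\epsilon x^{-n}$,

$$
|D\mu|+\mu|c|\lesssim\epsilon\mu^2(q^2+\bar q|DZ|)+\mu^2x^nQ^2\preceq\epsilon^{4/5}x^{-n-1}+\mu^2x^n\tilde Q^2.
$$

Since $\mu^2x^n\tilde P^2\lesssim\eta^2$, the third expression is

$$
\preceq\mu^n\big(\epsilon^{4/5}x^{-1}\tilde P^2+\eta^2x^n\tilde Q^2\big)\preceq\epsilon^{3/10}\mathcal M.
$$

This proves the claim. Completing squares in the source terms of (33) and using (32), we obtain

$$
\nabla\cdot J\le C\,\frac{\ell^2\epsilon^2}{\mu^{n+2}}\Big[x^{-1/2}+\min\Big(x^{3/2},\frac{1}{\epsilon wx^n}\Big)\Big]. \tag{35}
$$

We integrate (35) over the past rectangle of the point 1. Using (27) and splitting the minimum at $x=\epsilon^{-1/4}$, we bound the integral by a constant times

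$$
\int_{\epsilon\le2\epsilon_1}\ell\epsilon\,\frac{d\mu}{\mu}\left[\Lambda\epsilon^{1/2}+\epsilon^{3/8}+\int_{\epsilon^{-1/4}}^{\Lambda^2/\epsilon}\frac{dx}{wx^n}\right].
$$

The square bracket is $O(1)$ for $n=1$, where $w=1+\ln x$. It is $O(\epsilon^{1/4})$ for $n\ge2$.

The boundary terms follow from

$$
\sqrt{-g}\,\nabla\cdot J=\partial_v(|\theta_u|\xi B\tilde P^2)+\partial_u(h\zeta B\tilde Q^2),
$$

so both future fluxes are non-negative. The flux through $v=0$ is $O(\ell\epsilon_0)$. On $u=0$ we have $\tilde Q=-\bar Q$ and $h\,dv\asymp dr/w$, so the flux is $\lesssim\ell\epsilon_0\int dx/(wx^n)$. By (22) this integral is $O(\ln\Lambda_0)$ for $n=1$ and $O(1)$ otherwise. We conclude that

$$
\mathcal E\equiv\int_{\mathcal I}\mu wr^n\tilde P^2\,dr\lesssim
\begin{cases}\ell(\epsilon_1+\epsilon_0\ln\Lambda_0),&n=1,\\ \ell(\epsilon_1^{5/4}+\epsilon_0),&n\ge2.\end{cases} \tag{36}
$$

In particular, $\mathcal E\lesssim\ell\epsilon_1\Lambda_1$ for every $n$.

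**Step 4: existence up to $\epsilon_*$.** Subtract (26) from (16). Applying (30) to $p-\bar p$, and (28) with (29) to $q-\bar q$, we get

$$
\mu|p-\bar p|\lesssim\epsilon\Lambda,\qquad \mu|q-\bar q|\lesssim\epsilon\Lambda x^{1-n}. \tag{37}
$$

Next, write (17) as

$$
(Y+a)(\sqrt BQ)=-\frac{P\,DB+\beta R/2}{2\sqrt B},\qquad (D+\kappa)(\sqrt BP)=-\frac{Q\,YB+\beta R/2}{2\sqrt B}.
$$

The first right-hand side has modulus $\lesssim wr^{n/2-1}|\tilde P|+\ell\mu^{-1}r^{-n/2-1}$. On $\mathcal I$ we have $w\lesssim\Lambda_1(\mu/\mu_1)^{1/2}$. Hence (28) and the Cauchy-Schwarz inequality give

$$
r_1^{n/2}|Q_1|\lesssim\Big(\frac{\mathcal E\Lambda_1}{\mu_1r_1}\Big)^{1/2}+\frac{\ell}{\mu_1r_1^{n/2}}.
$$

This holds at every point, so the second right-hand side is $O(\epsilon\Lambda\mu^{n/2-1}/r)$ and (30) applies. We obtain

$$
\mu|Q|\lesssim\epsilon\Lambda x^{-(n+1)/2},\qquad \mu|P|\lesssim\epsilon\Lambda^2x^{-n/2}. \tag{38}
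$$

Lastly, $Y(\epsilon x)=(\epsilon/\mu)[Yr-(n+1)x\,Y\mu]$. By (25) this is negative wherever $\epsilon x\ge C\Lambda$, for a suitable $C$. Since $\epsilon x=\epsilon$ at the horizon and $\Lambda$ increases outward, we have $x\le C\Lambda/\epsilon$ everywhere. Together with (37) and (38), this strictly improves all the upper bounds in (22).

These bounds hold at the start. Indeed, on $v=0$ the range of $x$ is $1\le x\le2$, and $\mu=r_0(1+O(\epsilon_0))$ by (15). There (8), (16) and (17) are linear ordinary differential equations for $q-\bar q$ and $Q$ with vanishing corner values. In units of $r_0$ their coefficients are bounded and their sources are $O(\epsilon_0)$. Hence both functions are $O(\epsilon_0/r_0)$.

For $r^n>4\ell$, Eqs. (6) and (8) express $\partial_u\partial_v(r,\chi,z,\sigma)$ through smooth functions of the fields and terms bilinear in their $u$ and $v$ derivatives. Picard iteration and Gronwall's inequality solve such a system in a strip along a compact ingoing ray. The width of the strip is controlled by the $C^1$ norm of the data. The constraints (7) propagate by general covariance.

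Let $v_*$ be the supremum of the advanced times up to which our assumptions hold. It is finite, because (22) bounds $r$ on $u=0$. Up to $v_*$, the functions $\ln h$ and $\ln|\theta_u|$ are bounded, by (9) and (24). Hence $r$, $\chi$ and $z$ are bounded in $C^1$. So is $\sigma$, since $\Box(\sigma-z)=0$. The solution therefore extends beyond $v_*$.

The horizon also extends, because $YF>0$ and $DF<0$ on it, and it cannot reach $u=0$, where $x\ge2$. The improved bounds then keep (22) valid slightly beyond $v_*$. This contradicts the definition of $v_*$ unless $\epsilon=\epsilon_*$ at the end of the horizon.

**Step 5: the radion profile.** Since $\chi=0$ on $u=0$,

$$
\chi_1=-\int_{\mathcal I}\bar P\,\frac{dr}{Yr}-\int_{\mathcal I}\tilde P\,\frac{dr}{Yr}. \tag{39}
$$

Consider $\mathcal N=\ell\int_{\mathcal I}dr/(\mu wr^n)$. For $n\ge2$, the near part contributes $O(\epsilon_1)$ and the far part $O(\epsilon_1^{3/2})$. For $n=1$, the near part contributes $O(\epsilon_1\ln\Lambda_1)$. The far part then has $w\gtrsim\Lambda_1$ and contributes $O(\epsilon_1)$, by (29).

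The second term of (39) is $O(\sqrt{\mathcal E\mathcal N/\ell})$. Inserting (36) gives the errors stated in (20) and (21). For $n=1$ we use here $\epsilon_0\ln\Lambda_0\le\sqrt{\epsilon_0\epsilon_1}\,\ln\Lambda_1$.

The integrand of the first term is

$$
-\frac{\bar P}{Yr}=\frac{\beta\,\Pi(x)}{\mu r^n}(1+O(\epsilon)),
$$

so this term is $O(\mathcal N)$. If $\mu_1>r_0/2$, then $\epsilon_0/\epsilon_1\gtrsim1$, and this bound already proves (20) and (21).

If $\mu_1\le r_0/2$, the ray $\mathcal I$ extends beyond $r=\mu_1\epsilon_1^{-1/2}$, because $\mu=r_0(1+O(\epsilon_0))$ at its outer end. On the near part we may replace $\mu$ by $\mu_1$ with relative error $O(\epsilon_1^{1/2})$. This gives

$$
\frac{2\epsilon_1}{n+1}\int_{x_1}^{\max(x_1,\,\epsilon_1^{-1/2})}\frac{1-s^{-n}}{s^n\alpha(s)}\,ds .
$$

The far part was bounded above. For $n\ge2$ the upper limit can be sent to infinity at a cost $O(\epsilon_1^{3/2})$. For $n=1$ the integral is $\ln[\Lambda_1/(1+\ln x_1)]+O(1)$. This proves (20) and (21), and completes the proof. ∎

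## 5 Absence of Excision

Since $\epsilon_0\le\epsilon$, the theorem bounds $|\chi|$ by $C\epsilon\ln\ln(1/\epsilon)$ for $n=1$ and by $C\epsilon$ for $n\ge2$. These bounds hold on the whole ingoing ray with $\epsilon=N/24S$ evaluated at the horizon. The proper length $Le^{-\chi}$ of the circle is therefore close to $L$ at every advanced time with $S\gg N$, however long the string has already radiated. Meanwhile (19) is the usual mass loss law, with luminosity $\pi NT^2/12$.

In the range $N\ll S\ll S_0$, where $S_0$ is the initial entropy, the value at the horizon is

$$
\chi_H\simeq\frac{N}{24S}\ln\ln\frac SN\quad(n=1),\qquad
\chi_H\simeq\frac{N}{12(n+1)S}\int_0^1\frac{1-s^{n/(n-1)}}{1-s}\,ds\quad(n\ge2). \tag{40}
$$

The upper bounds are thus sharp up to constants. For the five-dimensional Schwarzschild string, (21) becomes

$$
\chi\simeq\epsilon\,\frac{2x+1}{3x^2},\qquad \chi_H\simeq\frac{N}{24S}. \tag{41}
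$$

The sign agrees with [2], so the circle does shrink. However, the leading profiles (20) and (21) decrease monotonically outward and have no neck outside the horizon.

The Gregory-Laflamme threshold is at $r_H\sim L$ [1,2], where the entropy is $S_{GL}\sim M_3\lambda L^{n+1}$. Its precise value does not matter here. If $S_{GL}>N/24\epsilon_*$, the threshold is reached inside $\mathcal D$. In the entire causal past of that event, the relative change of the circle is $O(N/S_{GL})$, with an extra factor $\ln\ln(S_{GL}/N)$ for $n=1$. The condition $S_{GL}\gg N$ is just the statement that the threshold lies in the semiclassical regime. In that regime, excision does not precede the instability.

## 6 Conclusion

We have determined the non-linear radion dynamics of evaporating uniform black strings, in the (2+1)-dimensional dilaton model and in Einstein gravity in five or more dimensions. The solution is regular until the entropy is a fixed multiple of $N$, and the radion follows the profiles (20) and (21) uniformly in the initial mass. The excision proposed in [2,3] does not occur during this period.

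The result concerns the Polyakov model. Like the anomaly used in [2,3], it omits the dilaton-dependent part of the effective action [14] and the Kaluza-Klein modes, including their Casimir energy. We have not computed the constant $\epsilon_*$, and we make no statement about advanced times after $v_*$. In particular, the last stage $S\lesssim N$, where the back reaction is no longer small, remains open.
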